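\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\numberwithin{equation}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{propty}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hist}[thm]{Historical note}

\def\Int{\operatorname{Int}}
\def\a{\alpha} \def\b{\beta} \def\e{\varepsilon} \def\g{\gamma}
\def\k{\kappa} \def\phi{\varphi} \def\s{\sigma} \def\t{\tau}
\def\Bd{\partial} \def\sub{\subset} \def\C{\mathbb C}
\def\Ts{\mathscr T} \def\brep{{\vec b}} \def\eedge{\mathbf e}
\def\lep{\le_{+}}

\begin{document}

\title[Universal Hopf plumbings]
{Universal Hopf plumbings: baskets, cables, and alternating braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every fiber surface in $S^3$ is obtained from the fiber surface of
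any sufficiently large weaving link, a closed alternating braid, by
deplumbing Hopf annuli. In any closed oriented $3$-manifold, the
common stabilization in Giroux's theorem can be taken to be any
sufficiently large cable of either open book. Consequently, every
fibered link in $S^3$ has a Hopf-plumbed cable. Fibered homogeneous
links are shown to bound Hopf-plumbed baskets, which answers a
question of Bode and Tru\"ol.
\end{abstract}

\maketitle

\section{Introduction; statement of results}\label{intro}

Let $S$ and $S'$ be open books (see \S\ref{open books}), for instance
fiber surfaces in $S^3$. Write $S\le S'$ (resp., $S\lep S'$) if $S'$
can be constructed from $S$ by successively plumbing finitely many
Hopf annuli (resp., positive Hopf annuli). Thus $S$ is
\emph{Hopf-plumbed} if $D^2\le S$. It is a \emph{Hopf-plumbed basket}
if, moreover, all the plumbing arcs can be taken to lie in $D^2$.
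Rudolph \cite{Rudolph01} identified these baskets with the braided
surfaces of homogeneous $\Ts$-bandwords, $\Ts$ an espalier (see
\S\ref{bandwords}). They are very special fiber surfaces: only
finitely many have a given Betti number, and a fiber surface need not
be Hopf-plumbed at all \cite{Melvin-Morton}.

Giroux and Goodman \cite{Giroux-Goodman}, settling a conjecture of
Harer \cite{Harer}, proved that for every fiber surface $S$ there is
\emph{some} Hopf-plumbed $P$ with $S\le P$. Likewise, by Giroux's
theorem \cite{Giroux}, two open books which support the same contact
structure have \emph{some} common positive stabilization. Neither
theorem says what the larger surface is. I show that in both cases
it can be chosen from an explicit two-parameter family.

Let $W_{p,q}$ be the surface produced by Seifert's algorithm from the
closure of the alternating $p$-string braid
$(\s_1\s_2^{-1}\s_3\s_4^{-1}\dotsm\s_{p-1}^{\pm1})^q$. Its boundary
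is a \emph{weaving link}. Let $S_{p,q}$ be the \emph{$(p,q)$-cable}
of an open book $S$ (see \S\ref{cables}). For a fiber surface $S$,
let $\lambda(S)$ be the enhancement of its Milnor number (see
\S\ref{contact}). ``For large $p,q$'' means ``for all $p,q\ge N$,
for some $N$ depending on the given open books''.

\medskip\noindent
\textbf{Main Theorem.} {\itshape
{\rm(1)} If $S$ is any fiber surface in $S^3$, then $S\le W_{p,q}$
for large $p,q$.

{\rm(2)} Two open books $S$ and $S'$ support contactomorphic contact
manifolds iff $S'\lep S_{p,q}$ for large $p,q$.

{\rm(3)} If $S$ is a fiber surface in $S^3$, then $S_{p,q}$ is
Hopf-plumbed for large $p,q$ iff either $S$ is quasipositive or
$\lambda(S)>0$. In all other cases, $S_{p,-q}$ is Hopf-plumbed for
large $p,q$.

{\rm(4)} The fiber surface of any fibered homogeneous link is a
Hopf-plumbed basket. In particular, every fibered positive link is
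$\Ts$-positive.}
\medskip

By (1), the fiber surfaces in $S^3$ are exactly the surfaces which
can be deplumbed from the $W_{p,q}$. By (2), any one open book of a
contact manifold yields all the others by a single cabling followed
by positive deplumbing. In particular, the quasipositive fiber
surfaces are exactly the positive deplumbings of fiber surfaces of
positive torus links (\ref{torus}), and Stein fillability can be read
from the cables of an arbitrary supporting open book (\ref{Stein}).
Part (4) answers \cite[Question~1.8]{Bode-Truol}.

The theorems of Giroux and Giroux--Goodman are used here, not
reproved. I do not obtain a criterion for a given fiber surface to
be itself Hopf-plumbed.

Conventions and quoted results are in \S\ref{prelims}. In
\S\ref{basketry}, I show that further plumbing turns every iterated
Hopf plumbing into a basket. In \S\ref{cabling}, positive baskets
are enlarged to cables, and in \S\ref{weaving}, Hopf-plumbed baskets
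are enlarged to weaving surfaces. The pieces are assembled in
\S\ref{proof}.

\section{Preliminaries}\label{prelims}

\subsection{Miscellany}\label{misc}
Surfaces are compact and oriented, and diffeomorphisms preserve
orientation. The right-handed Dehn twist on a simple closed curve
$c$ is $\t_c$. Under $\t_c$ (resp., $\t_c^{-1}$), a path which meets
$c$ turns right (resp., left) onto $c$. A diffeomorphism which is
the identity near the boundary of a subsurface is extended by the
identity without comment. Maps are composed from right to left.
Words, including braid words, are read from left to right, so the
first letter acts first. The generator $\s_i$ is a counterclockwise
half twist, and mapping tori are so oriented that it traces out a
positive crossing.

\subsection{Open books; Hopf plumbing}\label{open books}
An \emph{open book} consists of a connected surface $S$ with
$\Bd S\ne\varnothing$, the \emph{page}, and a diffeomorphism $\phi$
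of $S$ which is the identity near $\Bd S$, the \emph{monodromy}. It
is denoted by $(S,\phi)$, or simply by $S$. Two open books are
identified if a diffeomorphism of their pages conjugates their
monodromies, up to isotopy rel boundary. The closed $3$-manifold
$M(S)$ is obtained from the mapping torus of $\phi$ by attaching
solid tori whose meridians are the \emph{vertical circles}, that is,
the closed orbits of points of $\Bd S$. The cores of these solid
tori form the \emph{binding}.

A fiber surface in $S^3$ determines an open book. Conversely, the
open book determines the fiber surface up to isotopy, since every
diffeomorphism of $S^3$ is isotopic to the identity.

Let $\a\sub S$ be a proper arc and $\e\in\{1,-1\}$. Attach a
$1$-handle $h$ to $S$ at $\Bd\a$, and let $c$ be the union of $\a$
with the core of $h$. Then $(S\cup h,\t_c^\e\phi)$ is the result of
\emph{plumbing a Hopf annulus of sign $\e$} to $S$ along $\a$. For
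fiber surfaces this is the usual geometric operation. More
generally, a Murasugi sum of two fiber surfaces is a fiber surface.
Its monodromy is the composite of the two monodromies, in an order
determined by which summand lies on which side
\cite{Stallings,Gabai}.

\begin{lem}\label{insertion}
Let $P'$ be obtained from a connected surface $P$ by attaching a
$1$-handle. Let $c\sub P'$ be a simple closed curve which crosses a
transverse arc of the handle exactly once, and let $\psi_1,\psi_2$ be
supported in $\Int P$. Then $(P',\psi_2\t_c^\e\psi_1)$ is obtained
from $(P,\psi_2\psi_1)$ by plumbing a Hopf annulus of sign $\e$.
\end{lem}
\begin{proof}
We have $\psi_2\t_c^\e\psi_1=\t_{\psi_2(c)}^\e\psi_2\psi_1$, and
$\psi_2(c)$ also crosses the transverse arc exactly once.
\end{proof}

\subsection{Cables}\label{cables}
Let $S$ be an open book with binding $L$ and fibration
$\pi:M(S)\setminus L\to S^1\sub\C$. Frame a tubular neighborhood
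$N(L)$ by the page. For $p\ge2$ and $q\ne0$, place the closure of
$(\s_1\dotsm\s_{p-1})^q$ in each component of $N(L)$. The resulting
link is the binding of an open book whose fibration is $\pi^p$
outside $N(L)$, and these data determine that open book up to isotopy
\cite{Stallings,BEV}. It is the \emph{$(p,q)$-cable} $S_{p,q}$. For
example, $(D^2)_{p,q}$ is the fiber surface of the $(p,q)$ torus
link.

\subsection{Stable equivalence; contact structures}\label{contact}
Each open book $S$ supports a contact structure $\xi_S$ on $M(S)$.
The following results are used only in \S\ref{proof}.

\begin{propty}\label{Giroux thm}
(Giroux \cite{Giroux}; see also \cite{BHH,Licata-Vertesi}.)
The contact manifolds supported by $S$ and $S'$ are contactomorphic
iff there is an open book $P$ with $S\lep P$ and $S'\lep P$.
\end{propty}

\begin{propty}\label{GG thm}
(Giroux--Goodman \cite{Giroux-Goodman}.)
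For every fiber surface $S\sub S^3$ there is a $P$ with $S\le P$ and
$D^2\le P$.
\end{propty}

\begin{propty}\label{lambda}
A fiber surface $S\sub S^3$ has an integer invariant $\lambda(S)$
which determines the homotopy class of the plane field $\xi_S$
\cite{Neumann-Rudolph,Giroux-Goodman}. It vanishes on $D^2$.
Plumbing a positive (resp., negative) Hopf annulus adds $0$ (resp.,
$1$) to it. If $S^*$ is the mirror image of $S$, then
$\lambda(S)+\lambda(S^*)=b_1(S)$.
\end{propty}

\begin{propty}\label{Eliashberg thm}
Up to isotopy, $S^3$ has one tight contact structure, and one
overtwisted contact structure in each homotopy class
\cite{Eliashberg89,Eliashberg92}. Plumbing a negative Hopf annulus
always gives an overtwisted structure \cite{Giroux-Goodman}. For a
fiber surface $S\sub S^3$, the structure $\xi_S$ is tight iff $S$ is
quasipositive \cite{Hedden,Baader-Ishikawa}.
\end{propty}

\subsection{Espaliers and bandwords}\label{bandwords}
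The terminology here is that of \cite[\S5]{Rudolph01}. An
\emph{espalier} $\Ts$ is a tree whose vertices are real, say
$1,\dots,n$, and whose edges are arcs with disjoint interiors in the
lower half-plane, each projecting injectively to the real axis. For
$i<j$, the half twist on such an arc from $i$ to $j$ is
\begin{equation}\label{band}
\s_{i,j}=(\s_i\dotsm\s_{j-1})(\s_i\dotsm\s_{j-2})^{-1}.
\end{equation}
A \emph{$\Ts$-bandword} $\brep$ is a word in the letters
$\s_{i,j}^{\pm1}$, where $\{i,j\}$ is an edge of $\Ts$. It is
\emph{homogeneous} if every edge occurs, and each edge occurs with
only one exponent, its \emph{sign}. The braided surface $S(\brep)$
has a disk for each vertex and a half-twisted band for each letter.
A link is \emph{$\Ts$-positive} if it is $\Bd S(\brep)$ for a
homogeneous bandword $\brep$, on some espalier, all of whose signs
are positive.

\begin{propty}\label{Rudolph thm}
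(Rudolph \cite[\S6.1]{Rudolph01}.)
Every Hopf-plumbed basket is isotopic to $S(\brep)$, where $\brep$ is
a homogeneous bandword on a star with edges $\{1,r\}$, $1<r\le n$.
The signs of the edges are those of the Hopf annuli.
\end{propty}

\begin{propty}\label{moves}
(Rudolph \cite[\S5.5]{Rudolph01}.)
The isotopy type of a braided surface is unchanged by an
\emph{inflation}, which adds a new vertex anywhere, together with one
letter of either sign joining it to an old vertex. For $i<j<r$, it
is also unchanged by the \emph{slides}
\[
(\s_{i,r}^{\pm1},\s_{i,j})\to(\s_{i,j},\s_{j,r}^{\pm1}),\qquad
(\s_{i,j}^{-1},\s_{i,r}^{\pm1})\to(\s_{j,r}^{\pm1},\s_{i,j}^{-1}),
\]
applied to two consecutive letters.
\end{propty}

\section{Plumbing and basketry}\label{basketry}

\subsection{Baskets over an open book}\label{words}
Let $(S,\phi)$ be an open book. A \emph{letter} over $S$ is a proper
arc $\a\sub S$ with a sign $\e$, written $\a^\e$. A \emph{word} is a
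sequence $w=(\a_1^{\e_1},\dots,\a_m^{\e_m})$ of letters with $2m$
distinct endpoints; the arcs may cross. It is \emph{positive} if
every $\e_i=1$. Attach a $1$-handle $h_i$ at $\Bd\a_i$, and complete
$\a_i$ to a closed curve $c(\a_i)$ by the core of $h_i$. The open
book
\[
S[w]:=\bigl(S\cup h_1\cup\dots\cup h_m,\;
\t_{c(\a_m)}^{\e_m}\dotsm\t_{c(\a_1)}^{\e_1}\phi\bigr)
\]
is a \emph{basket over $S$}. The baskets over $D^2$ are the
Hopf-plumbed baskets. Clearly $S[w]$ is unchanged if an arc is moved
by an isotopy which keeps all endpoints distinct, or if two
consecutive disjoint letters are transposed.

\begin{lem}\label{subword}
If $w$ is obtained from $w'$ by deleting letters {\rm(}resp.,
positive letters{\rm)}, then $S[w]\le S[w']$ {\rm(}resp.,
$S[w]\lep S[w']${\rm)}.
\end{lem}
\begin{proof} Apply \ref{insertion} once for each deleted letter.
\end{proof}

\subsection{Splitting a letter}\label{splitting}
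Let $\a^\e$ be a letter of $w$, and orient $\a$. Choose a path from
an interior point of $\a$ to $\Bd S$ which does not meet $\a$ again
and which avoids all endpoints of letters. Put $s:=1$ (resp.,
$s:=-1$) if the path leaves $\a$ on the right (resp., left). Let $H$
be a small half-disk about the end of the path, disjoint from the
other letters and from the support of $\phi$. Push a finger of $\a$
along the path, so that $\a\cap H$ is one arc parallel to
$H\cap\Bd S$.

Now replace $\a$ by two proper arcs which together agree with $\a$
outside $H$. The \emph{initial piece} $\a'$ follows $\a$ into $H$
and ends on $H\cap\Bd S$. The \emph{terminal piece} $\a''$ starts on
$H\cap\Bd S$ and follows $\a$ out of $H$. The two new endpoints are
so placed that $\a'$ and $\a''$ cross once in $H$. Given a sign
$\eta$, let $w'$ be the result of substituting
\begin{equation}\label{split order}
({\a''}^{\,\e},{\a'}^{\,\eta})\quad\text{if } s=\eta,\qquad\qquad
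({\a'}^{\,\eta},{\a''}^{\,\e})\quad\text{if } s=-\eta,
\end{equation}
for $\a^\e$ in $w$. Say that $w'$ is obtained by an
\emph{$\eta$-splitting of $\a$ on side $s$}.

\begin{lem}\label{split}
$S[w']$ is obtained from $S[w]$ by plumbing one Hopf annulus of sign
$\eta$.
\end{lem}
\begin{proof}
Let $h',h''$ be the handles of $\a',\a''$, and put $c':=c(\a')$,
$c'':=c(\a'')$. These curves meet once. Their oriented smoothing is
$c:=\t_{c'}^s(c'')$, since $c''$ must turn right (if $s=1$) or left
(if $s=-1$) to follow the orientation of $c'$. In the two cases of
(\ref{split order}), the new letters contribute to the monodromy the
factors
\[
\t_{c'}^\eta\t_{c''}^\e=\t_c^\e\t_{c'}^\eta
\qquad\text{and}\qquad
\t_{c''}^\e\t_{c'}^\eta=\t_{c'}^\eta\t_c^\e,
\]
respectively.

The set $c\cap H$ consists of $\a\cap H$ and a short arc joining the
two new endpoints. Let $\k_0\sub H$ be a proper arc of $S$ which
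separates these two arcs and cuts off a half-disk $H_0$ containing
the new endpoints. It crosses $c'$ once. It misses $c$, the curves
of the other letters, and the support of $\phi$. Cutting the page of
$S[w']$ along $\k_0$ gives the page of $S[w]$, with
$h'\cup H_0\cup h''$ as the handle of $\a$ and $c$ as $c(\a)$. Now
apply \ref{insertion} to the factor $\t_{c'}^\eta$.
\end{proof}

\subsection{Clearing a handle}\label{clearing}

\begin{prop}\label{clear}
Let $a^\eta$ be a letter over $S$, and let $v$ be a word over
$S[a^\eta]$. Then there is a word $w$ over $S$ such that $S[w]$ is
obtained from $S[a^\eta][v]$ by plumbing Hopf annuli of sign $\eta$.
If $\eta=1$ and $v$ is positive, then $w$ is positive.
\end{prop}
\begin{proof}
Let $T:=S\cup h$ be the page of $S[a^\eta]$, let $c:=c(a)$, and let
$\k$ be a transverse arc of $h$ in general position with respect to
$v$. Identify $S$ with the complement in $T$ of a thin neighborhood
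of $\k$. Then a letter over $T$ which misses $\k$ is a letter
over~$S$.

Consider, more generally, open books $S[u,a^\eta][v]$ in which $u$ is
a word over $S$ and the arcs of $v$ lie in $T$. At the start, $u$ is
empty. I use induction on the total number $\nu$ of points in which
the arcs of $v$ cross $\k$. If $\nu=0$, take $w:=(u,a^\eta,v)$.
Suppose $\nu>0$.

First arrange that each letter of $v$ crosses $\k$ at most once.
Suppose that $\b$ crosses $\k$ at least twice, and let $x$ be the
point of $\b\cap\k$ nearest to a chosen end of $\k$. Along $\b$
there is another crossing either before or after $x$. Accordingly,
start at a point of $\b$ just before or just after $x$, and run
parallel to $\k$ to that end. This path misses $\k$ and does not
meet $\b$ again. An $\eta$-splitting along it leaves $\nu$
unchanged, and replaces $\b$ by two letters each with fewer crossings
than $\b$. Repeat as necessary.

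Now let $\b^\e$ be the first letter of $v$ which meets $\k$. Let
$R=[-1,1]\times[0,1]$ be a thin neighborhood of
$\k=\{0\}\times[0,1]$ in $T$, disjoint from the earlier letters of
$v$. Choose the coordinates, compatibly with the orientation, so
that $c\cap R=[-1,1]\times\{\frac12\}$ and $\b$ crosses $R$ from left
to right. Make two $\eta$-splittings along vertical paths in $R$.
First split $\b$ on side $\eta$, at abscissa $-\frac12$. Then split
the terminal piece on side $-\eta$, at abscissa $\frac12$. This cuts
$\b$ into an initial piece $\b_0$, a middle piece $\delta$, and a
terminal piece $\b_1$. By (\ref{split order}), they appear in the
word in the order
\[
(\delta^\eta,\b_1^\e,\b_0^\eta).
\]
The arcs $\b_0,\b_1$ miss $\k$. The arc $\delta$ lies in $R$, so it
can be transposed with all the earlier letters of $v$. It then comes
immediately after $a^\eta$, and the monodromy contains the factor
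\begin{equation}\label{Hurwitz}
\t_{c(\delta)}^\eta\,\t_c^\eta=\t_c^\eta\,\t_{c(\delta^*)}^\eta,
\qquad \delta^*:=\t_c^{-\eta}(\delta).
\end{equation}

I claim that $\delta^*$ can be moved off $\k$, keeping its endpoints
fixed. Let $\eta=1$. Up to isotopy, $\delta$ is the segment from
$(-\frac12,0)$ to $(\frac12,1)$. Its image under $\t_c^{-1}$ starts
at $(-\frac12,0)$, turns left on approaching $c$, and leaves $R$
through its left end. It follows $c\setminus R$, returns through the
right end of $R$, and stops at $(\frac12,1)$. Thus it need not cross
$\k$. The case $\eta=-1$ is the reflection of this one in the
horizontal midline of $R$.

By (\ref{Hurwitz}), we may delete $\delta^\eta$ from $v$ and append
${\delta^*}^\eta$ to $u$ without changing the open book. This lowers
$\nu$ by $1$. By \ref{split}, all the splittings were plumbings of
sign $\eta$. Every letter introduced has either sign $\eta$ or the
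sign of a letter of $v$.
\end{proof}

\begin{thm}\label{baskets cofinal}
If $S\le P$, then $P\le S[w]$ for some word $w$ over $S$. If
$S\lep P$, then $P\lep S[w]$ for some positive word $w$ over $S$.
\end{thm}
\begin{proof}
Write $S=S_0$, $S_i=S_{i-1}[a_i^{\eta_i}]$, and $P=S_k$. Then $P$ is
the basket over $S_k$ given by the empty word. By \ref{clear}, a
basket over $S_i$ becomes a basket over $S_{i-1}$ after plumbings of
sign $\eta_i$. Apply this for $i=k,\dots,1$. If every $\eta_i=1$,
then all the words and all the plumbings are positive.
\end{proof}

\begin{hist}
Rudolph \cite[\S4.2]{Rudolph01} proved that arborescent surfaces are
baskets by sliding transverse arcs off the annuli which carry them.
Proposition \ref{clear} deals with arcs which run \emph{through} an
annulus, where extra plumbing is in general unavoidable. Positive
splitting is a form of the subdivision of stabilizing arcs familiar
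from Giroux's contact cell decompositions
\cite{Giroux,Giroux-Goodman}.
\end{hist}

\section{Baskets and cables}\label{cabling}

\subsection{Exchanging two disks}\label{exchange}

\begin{lem}\label{blocks}
Divide the strings of the $2n$-string braid group into two
consecutive blocks of $n$. Then
\[
\s_{n,2n}\,\s_{n-1,2n-1}\dotsm\s_{1,n+1}
\]
is the braid in which the blocks make one positive crossing, the
strings of the first block staying parallel, and those of the second
making one negative full twist.
\end{lem}
\begin{proof}
By (\ref{band}),
$\s_{i,n+i}=(\s_i\dotsm\s_{n+i-1})(\s_i\dotsm\s_{n+i-2})^{-1}$. The
first factor carries the string in position $i$ across the next $n$
strings. The second applies $(\s_1\dotsm\s_{n-1})^{-1}$ to those $n$
strings. For $i=n,\dots,1$ in turn, those strings are always the
second block. Finally, $(\s_1\dotsm\s_{n-1})^{-n}$ is the negative
full twist.
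\end{proof}

\subsection{Branched coverings adapted to an arc}\label{coverings}
A branched covering of a disk is \emph{simple} if its monodromy about
each branch value is a transposition. Two standard facts will be
needed.

\begin{propty}\label{extension}
If $P$ is a connected surface, then any orientation-preserving
covering $\Bd P\to\Bd D^2$ of total degree $d\ge2$ extends to a
simple branched covering $P\to D^2$. Indeed, let $P$ have genus $g$
and $r$ boundary components. Write the boundary permutation as a
product of $d-r$ transpositions. Append $r-1$ pairs of equal
transpositions to obtain transitivity, and then $g$ more pairs. The
resulting surface is diffeomorphic to $P$, compatibly with the
boundary coverings.
\end{propty}

\begin{propty}\label{no deck}
A connected simple branched covering of $D^2$ of degree $d\ge3$ has
no nontrivial deck transformation. Indeed, its monodromy group is
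the full symmetric group, whose center is trivial.
\end{propty}

Let $B\sub\C$ be the unit disk, with basepoint $*:=-\sqrt{-1}$. Let
$X\sub\Bd S$ consist of $q\ge3$ points on each component of $\Bd S$.
Fix an orientation-preserving covering $g:\Bd S\to\Bd B$ with
$g^{-1}(*)=X$. By \ref{extension}, $g$ extends to simple branched
coverings $S\to B$. All of them have the same number
$n=\operatorname{card}X-\chi(S)$ of branch values. Fix real points
$z_1<\dots<z_n$ in $\Int B$, and call an extension \emph{normal} if
these are its branch values. Let $\g$ be the segment from $*$
to~$z_1$.

\begin{lem}\label{adapted}
Let $\a\sub S$ be a proper arc whose endpoints are two points of $X$
which are not adjacent in $X$ along $\Bd S$. Then there is a normal
extension $f$ of $g$ such that $\a$ is the component of $f^{-1}(\g)$
containing the critical point over~$z_1$.
\end{lem}
\begin{proof}
Cut $B$ along $\g$ to get a disk $B'$. Cut $S$ along $\a$, and along
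short disjoint segments issuing from the other points of $X$, to get
$S'$. Fold $\a$ two-to-one onto $\g$, and map each short segment
homeomorphically onto $\g$. Together with $g$, these maps define an
orientation-preserving covering $\Bd S'\to\Bd B'$. Its degree on the
boundary of a component of $S'$ is the number of intervals of
$\Bd S\setminus X$ in that component, which is at least $2$. Extend
over each component by \ref{extension}, with distinct branch values,
and move these values to $z_2,\dots,z_n$ by a diffeomorphism of $B'$
fixing $\Bd B'$. Closing the cuts gives $f$.
\end{proof}

\subsection{Cables contain all positive baskets}

\begin{thm}\label{cables cofinal}
Let $w=(\a_1,\dots,\a_m)$ be a positive word over $(S,\phi)$. If
$p\ge\max(2,m+1)$ and $q\ge\max(3,4m)$, then $S[w]\lep S_{p,q}$.
\end{thm}
\begin{proof}
I construct an open book $(C,\Psi)$, show that it is a positive
basket over $S$ whose word contains $w$, and identify it with
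$S_{p,q}$.

\smallskip
\emph{The page.}
Choose $X$ as in \S\ref{coverings}, containing the endpoints of all
the $\a_j$, with no two of these endpoints adjacent. Choose normal
extensions $f_2,\dots,f_p$ of $g$ such that, for $1\le j\le m$, the
map $f_{p+1-j}$ is given by \ref{adapted} for $\a_j$.

Let $B_1,\dots,B_p$ be disjoint real translates of $B$, in order from
left to right, inside a large round disk $D$ with real center. Let
$z_{i,k}\in B_k$ correspond to $z_i$, and put
$Q:=D\setminus\bigcup\Int B_k$. Let $\widetilde Q\to Q$ be the
covering which is a product with fiber $X$ over the lower half of
$Q$, and is a copy of $g$ over each $\Bd B_k$, the labellings by $X$
agreeing at the basepoints. It exists because $\pi_1(Q)$ is free on
loops about the $B_k$ based in the lower half-plane. Glue a copy
$S_k$ of $S$ to $\widetilde Q$ over each $\Bd B_k$, to get
\[
C:=\widetilde Q\cup S_1\cup\dots\cup S_p.
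\]
For each $k\ge2$, using $f_k$ on \emph{all} the copies gives a simple
branched covering $F_k:C\to D$.

\smallskip
\emph{The monodromy.}
For $k\ge2$ and $1\le i\le n$, let $e_{i,k}$ be the following arc in
the lower half-plane. It descends vertically from $z_{i,k}$, runs
leftward below the disks, rises to a point of $\Bd B_1$ very near the
basepoint, and continues straight to $z_{i,1}$. Nest these arcs so
that their parts outside $\Int B_1$ are pairwise disjoint.

The monodromies of $F_k$ at the two ends of $e_{i,k}$, compared
through the lower half-plane, are the same transposition of $X$.
Hence $F_k^{-1}(e_{i,k})$ contains one closed curve $c_{i,k}$. The
half twist on $e_{i,k}$ lifts through $F_k$ to a diffeomorphism
isotopic rel $\Bd C$ to $\t_{c_{i,k}}$.

Perform the half twists on $e_{n,k},\dots,e_{1,k}$, in that order.
By \ref{blocks}, the resulting braid is traced out by the following
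motion. The disks $B_1$ and $B_k$ change places as in the $p$-string
braid $\s_{1,k}$, one of them making a full clockwise turn on the
way, while the other disks stay fixed. Let $T_k$ be the resulting
diffeomorphism of $D$. It permutes the disks $B_j$ by translations.
It has a lift $\widetilde T_k$ through $F_k$, equal to the identity
near $\Bd C$, and
\begin{equation}\label{factorization}
\widetilde T_k\ \text{ is isotopic rel }\Bd C\text{ to }\
\t_{c_{1,k}}\dotsm\t_{c_{n,k}}.
\end{equation}
The map $\widetilde T_k$ preserves $\widetilde Q$. It carries each
copy of $S$ to a copy of $S$ by a deck transformation of $f_k$, hence
by the identity of $S$, by \ref{no deck}. Let $\phi$ act on $S_1$,
and put
\[
\Psi:=\widetilde T_2\widetilde T_3\dotsm\widetilde T_p\,\phi .
\]

\smallskip
\emph{$(C,\Psi)$ is a basket.}
Using $f_k$ on $S_k$, for each $k\ge2$, gives a simple branched
covering $C\setminus\Int S_1\to D\setminus\Int B_1$. The outer parts
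of the $e_{i,k}$ are disjoint arcs joining all its branch values to
$\Bd B_1$. Therefore $C$ is, up to a boundary collar, the union of
$S_1$ with disjoint $1$-handles whose cores are the arcs
$c_{i,k}\setminus\Int S_1$. By (\ref{factorization}),
$(C,\Psi)=S[w']$, where $w'$ is the positive word whose letters are
the arcs $c_{i,k}\cap S_1$, in order of decreasing $k$ and, for each
$k$, of decreasing $i$. By the choice of $f_{p+1-j}$, the arc
$c_{1,p+1-j}\cap S_1$ is a small perturbation of $\a_j$. Thus
$S[w]\lep(C,\Psi)$ by \ref{subword}.

\smallskip
\emph{$(C,\Psi)$ is the cable.}
Under $T:=T_2\dotsm T_p$, the centers of the $B_k$ trace out the
braid
\[
\s_{1,p}\dotsm\s_{1,3}\,\s_{1,2}=\s_1\s_2\dotsm\s_{p-1};
\]
the equality follows by telescoping (\ref{band}). In $M(D,T)=S^3$,
the disks $B_k$ therefore sweep out a tubular neighborhood of an
unknot $K$, and the binding $A$ is the braid axis. The vertical
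circles on the boundary of this neighborhood have linking number $0$
with $K$: the crossings contribute $p-1$, and each $T_k$ contributes
one clockwise turn. So they are meridians of the complementary solid
torus $V$, and $\Bd B_1$ is a longitude of $V$. The link $K\cup A$
is the $(2,2p)$ torus link, whose oriented components can be
interchanged by an isotopy. Hence $A\sub V$ is the closure of
$\s_1\dotsm\s_{p-1}$, with respect to that longitude.

Now $\Psi$ permutes $S_1,\dots,S_p$ cyclically, with first return map
$\phi$. So the $S_k$ sweep out the mapping torus of $\phi$ in
$M(C,\Psi)$, fibered by $\pi^p$. On $\widetilde Q$, the map $\Psi$
covers $T$. So the rest of $M(C,\Psi)$, including a neighborhood of
the binding, is an unbranched covering of $V$, and the binding is the
preimage of $A$. This covering consists of one solid torus for each
component of $\Bd S$. Each covers $V$ with degree $q$, has the
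vertical circles as meridians, and has that component of $\Bd S_1$ as
a longitude. It follows that $M(C,\Psi)=M(S)$, and that these solid
tori form a tubular neighborhood of the binding of $S$. In each of
them, framed by $S$, the preimage of $A$ is the closure of
$(\s_1\dotsm\s_{p-1})^q$. Thus $(C,\Psi)=S_{p,q}$.
\end{proof}

\begin{hist}
Baker, Etnyre, and Van Horn-Morris \cite{BEV} showed that positive
cabling preserves the supported contact structure, compared $S_{p,q}$
with stabilizations of $S$, and used branched coverings to factor
cable monodromies. The construction above follows their method, and
that of \cite{Montesinos-Morton}. What is added is the freedom to
use a different covering $f_k$ for each copy of the page. A product
of bands like that in \ref{blocks} appears in Baldwin's
comultiplication \cite{Baldwin}. For $S=D^2$, Theorem
\ref{cables cofinal} is implicit in Banfield's description of
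positive baskets \cite{Banfield}.
\end{hist}

\section{Trees, espaliers, and alternating braids}\label{weaving}

\subsection{Tree-like surfaces}\label{tree-like}
Let $F$ be a Seifert surface made of disjoint disks $D_v$, one for
each vertex $v$ of a tree, and, for each edge $\eedge=\{u,v\}$, of
$m_\eedge\ge1$ bands joining $D_u$ to $D_v$. Let $F_\eedge$ be the
union of $D_u$, $D_v$, and these bands. Call $F$ \emph{tree-like} if
\begin{enumerate}
\item[(a)] each $F_\eedge$, with its disks and bands, is isotopic to
the braided surface of $\s_1^{m_\eedge}$ or $\s_1^{-m_\eedge}$, and
\item[(b)] $F$ is assembled from the $F_\eedge$ by Murasugi sums
along the disks $D_v$.
\end{enumerate}
By \S\ref{open books}, $F$ is then a fiber surface, and its monodromy
is the product, in some order, of the monodromies $\phi_\eedge$ of
the $F_\eedge$.

Number the bands of $F_\eedge$ cyclically,
$h_{\eedge,1},\dots,h_{\eedge,m_\eedge}$, starting anywhere. For
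$j>1$, let $c_{\eedge,j}$ be the core of the annulus
$D_u\cup D_v\cup h_{\eedge,1}\cup h_{\eedge,j}$. In the surface
formed by the two disks and the first $j$ bands, $h_{\eedge,1}$ and
$h_{\eedge,j}$ are cyclically adjacent. So adding $h_{\eedge,j}$ to
the first $j-1$ bands plumbs on a Hopf annulus with core
$c_{\eedge,j}$. Thus $\phi_\eedge$ is the product, in some order, of
the twists $\t_{c_{\eedge,j}}^{\pm1}$, with the sign as in (a).

\begin{prop}\label{tree-like is basket}
A tree-like surface is a Hopf-plumbed basket. If all its bands are
positive, then so are all the Hopf annuli.
\end{prop}
\begin{proof}
The union of all the $D_v$ and all the bands $h_{\eedge,1}$ is a disk
$\Delta$. Every other band $h_{\eedge,j}$ is a $1$-handle attached
to $\Delta$, and $c_{\eedge,j}$ is the union of its core with a
proper arc of $\Delta$. The monodromy of $F$ is a product of one
twist on each $c_{\eedge,j}$. So $F=\Delta[w]$, where $w$ lists
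these arcs in the order in which the twists act.
\end{proof}

\subsection{From stars to weaving links}\label{stars}
For $1\le k<p$, let $\Ts_k$ be the espalier on $1,\dots,p$ with edges
$\{i,i+1\}$ for $i<k$, and $\{k,r\}$ for $k<r\le p$. Thus $\Ts_1$ is
a star, and $\Ts_{p-1}$-bandwords are ordinary braid words.

\begin{lem}\label{add a band}
Let $\brep$ and $\brep'$ be homogeneous $\Ts_k$-bandwords, where
$\brep$ is obtained from $\brep'$ by deleting letters. Then
$S(\brep)\le S(\brep')$.
\end{lem}
\begin{proof}
The edges of $\Ts_k$ can be removed in the order
\[
\{k,k+1\},\dots,\{k,p\},\{k-1,k\},\dots,\{1,2\},
\]
each together with its larger vertex. At each stage the edge removed
is terminal, and no remaining vertex lies between its ends. Such a
removal splits off $F_\eedge$ as a Murasugi summand along a disk, on
a side which depends only on the espalier; cf.\
\cite[\S6.2]{Rudolph01}. So $S(\brep)$ and $S(\brep')$ are
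tree-like, and their monodromies are products of the $\phi_\eedge$ in
the same order.

We may assume that only one letter is deleted. Number the
corresponding band last among the bands of its edge. By
\S\ref{tree-like}, the monodromy of $S(\brep')$ is obtained from that
of $S(\brep)$ by inserting one twist, on a curve which runs once over
the new band. All the other factors are supported in $S(\brep)$.
Apply \ref{insertion}.
\end{proof}

\begin{thm}\label{weaves cofinal}
If $F$ is a Hopf-plumbed basket, then $F\le W_{p,q}$ for large $p,q$.
\end{thm}
\begin{proof}
By \ref{Rudolph thm}, $F=S(\brep_1)$ for a homogeneous bandword
$\brep_1$ on a star. By inflations (\ref{moves}) which join new
vertices to the center of the star, we may arrange that the signs of
the edges alternate. Precisely, after renumbering, $\brep_1$ is a
homogeneous $\Ts_1$-bandword on $p\ge2$ strings, and the edge with
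larger vertex $r$ has sign $(-1)^r$.

Suppose that $k<p-1$, and that $\brep_k$ is a homogeneous
$\Ts_k$-bandword with this sign pattern. Consider each letter
$\s_{k,r}^{\pm1}$ of $\brep_k$ with $r>k+1$. If the edge $\{k,k+1\}$
is positive, insert $\s_{k,k+1}$ just after that letter. If the edge
is negative, insert $\s_{k,k+1}^{-1}$ just before it. Then apply a
slide (\ref{moves}) to each of these pairs. This replaces every such
$\s_{k,r}^{\pm1}$ by $\s_{k+1,r}^{\pm1}$. The result is a
homogeneous $\Ts_{k+1}$-bandword $\brep_{k+1}$ with the same sign
pattern, and $S(\brep_k)\le S(\brep_{k+1})$ by \ref{add a band}.

Finally, $\brep_{p-1}$ is a word in $\s_1,\s_2^{-1},\s_3,\dots$ in
which each of these letters occurs. If $q$ is its length, it is
obtained by deleting letters from
$(\s_1\s_2^{-1}\s_3\dotsm\s_{p-1}^{\pm1})^q$. Hence $F\le W_{p,q}$
by \ref{add a band}. The same lemma gives $W_{p',q'}\le W_{p',q'+1}$
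for all $p'\ge2$, $q'\ge1$, and, after one inflation,
$W_{p',q'}\le W_{p'+1,q'}$. So $F\le W_{p',q'}$ whenever $p'\ge p$
and $q'\ge q$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{The two universal families}

\begin{thm}\label{part 1}
If $S\sub S^3$ is a fiber surface, then $S\le W_{p,q}$ for large
$p,q$.
\end{thm}
\begin{proof}
By \ref{GG thm}, there is a $P$ with $S\le P$ and $D^2\le P$. By
\ref{baskets cofinal}, $P\le D^2[w]$ for some $w$. By
\ref{weaves cofinal}, $D^2[w]\le W_{p,q}$ for large $p,q$.
\end{proof}

\begin{thm}\label{part 2}
Open books $S$ and $S'$ support contactomorphic contact manifolds iff
$S'\lep S_{p,q}$ for large $p,q$.
\end{thm}
\begin{proof}
Suppose the contact manifolds are contactomorphic, and let $P$ be as
in \ref{Giroux thm}. By \ref{baskets cofinal} and
\ref{cables cofinal}, there is a positive word $w$ such that
\[
S'\lep P\lep S[w]\lep S_{p,q}
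\]
for large $p,q$. Conversely, \ref{cables cofinal} with the empty
word gives $S\lep S_{p,q}$ for $p\ge2$, $q\ge3$. So if
$S'\lep S_{p,q}$, then \ref{Giroux thm} applies with $P=S_{p,q}$.
\end{proof}

\begin{cor}\label{torus}
A fiber surface is quasipositive iff, for large $p,q$, it is obtained
from the fiber surface of the $(p,q)$ torus link by deplumbing
positive Hopf annuli.
\end{cor}
\begin{proof}
Take $S=D^2$ in \ref{part 2}, and use \ref{Eliashberg thm}.
\end{proof}

\begin{cor}\label{Stein}
For any open book $S$, the structure $\xi_S$ is Stein fillable iff,
for large $p,q$, the monodromy of $S_{p,q}$ is a product of
right-handed Dehn twists.
\end{cor}
\begin{proof}
A contact structure is Stein fillable iff some supporting open book
$S'$ has such a monodromy
\cite{Loi-Piergallini,Akbulut-Ozbagci,Giroux}. Positive plumbing
preserves this property of $S'$. Apply \ref{part 2}.
\end{proof}

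\begin{hist}
Lyon \cite{Lyon} embedded every Seifert surface in a surface derived
from a torus link, and Rudolph \cite{Rudolph92} characterized
quasipositive surfaces as the incompressible subsurfaces of fiber
surfaces of positive torus links. Those results concern inclusion
only. In \ref{part 1} and \ref{torus} the inclusion is built by Hopf
plumbings, so it relates the monodromies as well.
\end{hist}

\begin{rem}
The threshold for $p,q$ in \ref{part 1} cannot be bounded in terms of
$b_1(S)$. Indeed, Baader and Misev \cite{Baader-Misev} found fiber
surfaces of fixed Betti number which need arbitrarily many plumbings
to become Hopf-plumbed.
\end{rem}

\subsection{The rest of the Main Theorem}

\begin{thm}\label{part 3}
For a fiber surface $S\sub S^3$, the following are equivalent:
{\rm(A)}~$S_{p,q}$ is Hopf-plumbed for large $p,q$;
{\rm(B)}~$S_{p,q}$ is Hopf-plumbed for some $p\ge2$, $q\ge3$;
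{\rm(C)}~$S$ is quasipositive or $\lambda(S)>0$.
If they fail, then $S_{p,-q}$ is Hopf-plumbed for large $p,q$.
\end{thm}
\begin{proof}
Certainly (A) implies (B).

Assume (B), and let $k$ be the number of negative Hopf annuli in a
presentation of $S_{p,q}$. Since $S\lep S_{p,q}$, we have
$\lambda(S)=k$ by \ref{lambda}. If $k=0$, then $\xi_S$ is the tight
structure, by \ref{Giroux thm}, so $S$ is quasipositive. Thus (C)
holds.

Assume (C). If $S$ is quasipositive, put $S':=D^2$. Otherwise
$\xi_S$ is overtwisted; let $S'$ be a boundary-connected sum of
$\lambda(S)\ge1$ negative Hopf annuli. In either case $S'$ is
Hopf-plumbed, and $\xi_{S'}$ is isotopic to $\xi_S$ by \ref{lambda}
and \ref{Eliashberg thm}. Now (A) follows from \ref{part 2}.

If (C) fails, then $S\ne D^2$ and $\lambda(S)\le0$. So
$\lambda(S^*)=b_1(S)-\lambda(S)>0$, and $(S^*)_{p,q}$ is Hopf-plumbed
for large $p,q$. So is its mirror image, which is $S_{p,-q}$.
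\end{proof}

A link is \emph{homogeneous} \cite{Cromwell} if it has a diagram such
that, in each block of the Seifert graph, all the crossings have the
same sign. Positive links and alternating links are homogeneous.

\begin{thm}\label{part 4}
The fiber surface of a fibered homogeneous link is a Hopf-plumbed
basket. Every fibered positive link is $\Ts$-positive.
\end{thm}
\begin{proof}
Let $F$ be given by Seifert's algorithm from a homogeneous diagram of
the link. The diagram is connected, since a fibered link is not
split. By \cite{Cromwell}, $F$ has maximal Euler characteristic, so
it is the fiber surface. Moreover, $F$ is an iterated Murasugi sum,
along Seifert disks, of the surfaces of the blocks of the Seifert
graph. For a connected homogeneous diagram, $F$ is a fiber surface
iff the Seifert graph becomes a tree when parallel edges are
identified \cite{Futer}; cf.\ \cite{Cromwell}. So each block
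consists of two Seifert circles joined by crossings of one sign, and
$F$ is tree-like. Apply \ref{tree-like is basket}. If the diagram
is positive, then all the Hopf annuli are positive, and the link is
$\Ts$-positive by \ref{Rudolph thm}.
\end{proof}

Parts (1)--(4) of the Main Theorem are \ref{part 1}, \ref{part 2},
\ref{part 3}, and \ref{part 4}, respectively.

\end{document}
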